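\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A sum rule for the magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savale's sharp local Weyl law and eta invariant bound for the semi-classical magnetic Dirac operator on a contact manifold. Both estimates come from one trace identity, which expresses the fact that a function commutes with a bundle endomorphism. No normal form or microlocal analysis is needed. The proof applies to every Riemannian metric, and to every magnetic field of maximal rank.
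\end{abstract}

\maketitle

\section{Introduction}

Sharp eigenvalue counts for a semi-classical operator are usually derived from its wave trace. For a system, the standard methods need the principal symbol to be smoothly diagonalizable or microhyperbolic (see \cite[Ch.~10, 12]{DS}). The magnetic Dirac operator has neither property. Savale \cite{Sav17} nevertheless obtained sharp estimates for it by means of a Birkhoff normal form. Here we prove these estimates directly.

Let $(X,g^{TX})$ be a closed, oriented Riemannian spin manifold of dimension $n=2m+1\geq3$, with spinor bundle $S$ and Clifford multiplication $c$. Let $L$ be a Hermitian line bundle with unitary connection $A_0$, and let $a$ be a real one form. The magnetic Dirac operator on $S\otimes L$ is
\[
D_h=hD_{A_0}+ic(a),\qquad h\in(0,1].
\]
We write $N(-ch,ch)$ for the number of its eigenvalues in $(-ch,ch)$, and $\eta_h$ for its eta invariant.

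Define the skew endomorphism $\mathfrak J$ of $TX$ by $da(\cdot,\cdot)=g^{TX}(\cdot,\mathfrak J\,\cdot)$. In \cite{Sav17} the form $a$ is contact and the metric is \emph{suitable}, which means that the ratios of the non-zero eigenvalues of $\mathfrak J$ are constant on $X$. We assume only that
\begin{equation}\label{eq:rank}
da\ \text{ has rank }2m\text{ at every point of }X.
\end{equation}
This holds for every contact form and puts no condition on the metric. The following theorem therefore contains the main result of \cite{Sav17} (Theorem 1.2 there).

\begin{thm}\label{thm:main}
Assume \eqref{eq:rank}. Then for each $c>0$, as $h\to0$,
\[
N(-ch,ch)=O(h^{-m}),\qquad \eta_h=O(h^{-m}).
\]
Neither exponent can be improved, even for metric contact manifolds.
\end{thm}

We deduce this from a trace estimate. Put $r=1/h$ and
\[
D=D(r)=h^{-1}D_h=D_{A_0}+ir\,c(a).
\]
Let $\lambda_j$ be the eigenvalues of $D$, repeated with multiplicity, and set
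\[
\cN(\Lambda)=\#\{j:|\lambda_j|\leq\Lambda\},\qquad w(x)=(1+|x|)^{-n-1}.
\]

\begin{thm}\label{thm:trace}
Assume \eqref{eq:rank}. There is $\delta>0$ such that the following estimates hold for all large $r$.
\begin{enumerate}
\item If $\phi\in C^\infty(\R)$ is supported in $[-1,1]$ and $\int\phi=0$, then
\[
|\tr\phi(D/\Lambda)|\leq C_\phi\,(\Lambda^{-2}+r^{-1/2})\,\cN(\Lambda),\qquad 0<\Lambda\leq\delta\sqrt r.
\]
\item If $\phi$ is an odd Schwartz function, then
\[
|\tr\phi(D/\Lambda)|\leq C_\phi\,(\Lambda^{-2}+r^{-1/2})\sum_jw(\lambda_j/\Lambda),\qquad \Lambda>0.
\]
\end{enumerate}
\end{thm}

Each part improves the trivial bound by the factor $\Lambda^{-2}+r^{-1/2}$, whose sum over the dyadic scales $1\leq\Lambda\leq\sqrt r$ is bounded. By (1), the mean density of eigenvalues changes only by a bounded factor as we descend from the scale $\sqrt r$ to the scale $1$. This gives the Weyl law. By (2), these scales together contribute $O(r^m)$ to the eta invariant. The scales above $\sqrt r$ are local and are handled by rescaling.

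Theorem \ref{thm:trace} takes the place of the full trace expansion \cite[Thm.~1.3]{Sav17}, which we neither use nor reprove. The Koszul complexes, normal form, almost analytic continuations and Landau level computations of that paper are not needed. Apart from textbook facts, our only input is the regularity theorem of Bismut and Freed recalled in Section \ref{sec:spec}.

The problem goes back to Taubes's work on the Weinstein conjecture \cite{Tau}. For an arbitrary one form, Savale \cite{Sav14} proved $\eta_h=o(h^{-n/2})$; see \cite{DL} for bundles of higher rank. Tsai \cite{Tsa} proved the local Weyl law in dimension three for adapted metrics. The later papers \cite{Sav18,Sav20} find the limit of $h^m\eta_h$ under dynamical hypotheses. They build on the normal form and strengthen the suitability condition. To our knowledge Theorem \ref{thm:main} is new for metrics that are not suitable.

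Several of our ingredients have precedents. Tsai showed that low energy spinors concentrate in a line subbundle in dimension three, and the gap estimate behind this is an odd dimensional version of one in \cite{GU,MM02}. Harrell and Stubbe \cite{HS97,HS10} combined commutator sum rules with the trapezoid rule to compare traces of Schr\"odinger operators at different scales, and our identity is modelled on theirs. Using a commutator that is positive on a spectral subspace is Mourre's idea \cite{Mou}. The rescaling in Section \ref{sec:local} is standard in local index theory (see \cite{MM07} and \cite[Sec.~7]{Sav17}), and the bound it gives is an analogue of the short time heat trace estimate of \cite[Sec.~3]{Sav14}.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation. Section \ref{sec:conc} shows that low energy spinors concentrate in a line bundle. Section \ref{sec:sum} proves the sum rule and Theorem \ref{thm:trace}. Section \ref{sec:local} treats the high energies, and Section \ref{sec:asymp} proves Theorem \ref{thm:main}.

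\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $r$ is large. Constants $C$ may depend on the geometric data and on fixed test functions, but not on $r$, $\Lambda$ or the spinors involved. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm on $L^2$.

\subsection{Spectral invariants of the Dirac operator}\label{sec:spec}

The eta function
\[
\eta(D,z)=\sum_{\lambda_j\neq0}\sign(\lambda_j)|\lambda_j|^{-z}
\]
converges for $\operatorname{Re}z>n$ and continues meromorphically to $\mathbb C$ \cite{APS}. The theorem of Bismut and Freed \cite[Thm.~2.6]{BF} states that, for a spin Dirac operator coupled to a unitary connection on a closed odd dimensional manifold, $\eta(D,z)$ is holomorphic in $\operatorname{Re}z>-2$. We use it only for fixed $r$. The eta invariant $\eta(D)=\eta(D,0)$ does not change when $D$ is multiplied by a positive number. Thus
\[
\eta_h=\eta(D),\qquad N(-ch,ch)\leq\cN(c).
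\]

Let $\nabla$ be the connection on $S\otimes L$ given by the spin connection and $A_0+ira$. Then $D=c\circ\nabla$, and $[D,g]=c(dg)$ for any function $g$. The Lichnerowicz formula \cite[Ch.~3]{BGV} reads
\begin{equation}\label{eq:lich}
D^2=\nabla^*\nabla+rK+V,\qquad K=ic(da),
\end{equation}
with an endomorphism $V$ independent of $r$. In particular
\begin{equation}\label{eq:grad}
\|\nabla\psi\|\leq\|D\psi\|+C\sqrt r\,\|\psi\|.
\end{equation}
The connection induced on $\operatorname{End}(S\otimes L)=\operatorname{End}S$ does not depend on $r$. So if $A$ is a fixed smooth endomorphism of $S$ that commutes with $K$, then
\begin{equation}\label{eq:comm}
\|[D^2,A]\psi\|=\|[\nabla^*\nabla+V,A]\psi\|\leq C\big(\|D\psi\|+\sqrt r\,\|\psi\|\big).
\end{equation}

\subsection{Clifford algebra}\label{sec:cliff}

Our convention is $c(\xi)^2=-|\xi|^2$. By \eqref{eq:rank}, at each point there is an orthonormal coframe $e^0,\dots,e^{2m}$ with
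\[
da=\sum_{j=1}^m\mu_j\,e^{2j-1}\wedge e^{2j},\qquad\mu_j\geq\nu_0,
\]
where $\nu_0>0$ is independent of the point. Then $K=\sum\mu_j\sigma_j$, where the $\sigma_j=ic(e^{2j-1})c(e^{2j})$ are commuting self-adjoint involutions. The element $c(e^{2j})$ anticommutes with $\sigma_j$ and commutes with the other $\sigma_k$. Hence the $2^m$ joint eigenspaces have equal dimension, and this dimension is one because $S$ has rank $2^m$.

It follows that the lowest eigenvalue of $K$ is $-\tau$, where $\tau=\sum\mu_j$, and that it is simple. Its eigenprojection $P$ is therefore smooth on $X$. With $Q=1-P$ we have
\begin{equation}\label{eq:K}
K\geq-\tau+2\nu_0Q.
\end{equation}

The involution $\gamma=ic(e^0)$ commutes with $K$, so it acts by $\pm1$ on the range of $P$. We choose the sign of $e^0$ so that $\gamma P=P$. This makes $e^0$ a smooth one form on all of $X$. If $\xi\perp e^0$, then $c(\xi)$ anticommutes with $\gamma$ and so $Pc(\xi)P=0$. Hence for every covector $\xi$,
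\begin{equation}\label{eq:PcP}
P\,ic(\xi)\,P=\langle\xi,e^0\rangle P.
\end{equation}

\section{Concentration of low energy spinors}\label{sec:conc}

We first show that spinors in the range of $Q$ have energy at least of order $\sqrt r$.

\begin{lem}\label{lem:gap}
If $\psi=Q\psi$ is smooth, then $\|D\psi\|^2\geq\nu_0r\|\psi\|^2$.
\end{lem}

\begin{proof}
Let $J$ equal $\mathfrak J(-\mathfrak J^2)^{-1/2}$ on $(\ker\mathfrak J)^\perp$ and zero on $\ker\mathfrak J$. It is smooth because $\mathfrak J$ has constant rank. It is skew, has norm one, and satisfies $\sum J_{jk}(da)_{jk}=2\tau$ in any orthonormal frame. The curvature of $\nabla$ is $ir\,da+O(1)$. Integrating by parts and using the skew symmetry of $J$, we get
\[
\int_X\sum_{j,k}J_{jk}\langle\nabla_j\psi,\nabla_k\psi\rangle
=ir\int_X\tau|\psi|^2+O\big(\|\nabla\psi\|\|\psi\|+\|\psi\|^2\big).
\]
The left side has modulus at most $\|\nabla\psi\|^2$. Hence \eqref{eq:lich} and \eqref{eq:K} give
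\[
2\nu_0r\|\psi\|^2\leq\|D\psi\|^2+C\|\nabla\psi\|\|\psi\|+C\|\psi\|^2.
\]
By \eqref{eq:grad} the right side is at most $\frac32\|D\psi\|^2+C\sqrt r\,\|\psi\|^2$. The lemma follows for large $r$.
\end{proof}

Fix $\delta=\sqrt{\nu_0/8}$, and let $\Pi$ be the spectral projection of $D$ for the interval $[-2\delta\sqrt r,2\delta\sqrt r]$.

\begin{prop}\label{prop:conc}
We have $\|Q\Pi\|\leq Cr^{-1/2}$. Moreover, for a fixed smooth one form $\xi$,
\begin{equation}\label{eq:scalar}
\big\|\Pi\big(ic(\xi)-\langle\xi,e^0\rangle\big)\Pi\big\|\leq Cr^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\Pi\psi$ have norm one. Then $D^2\psi$ lies in the range of $\Pi$ and has norm at most $\frac12\nu_0r$. Lemma \ref{lem:gap} and \eqref{eq:comm} give
\[
\nu_0r\|Q\psi\|\leq\|D^2Q\psi\|\leq\|QD^2\psi\|+\|[D^2,Q]\psi\|
\leq\tfrac12\nu_0r\,\|Q\Pi\|+C\sqrt r.
\]
Taking the supremum over $\psi$ proves the first claim. For the second, put $B=ic(\xi)-\langle\xi,e^0\rangle$. By \eqref{eq:PcP} we have $B=BQ+QBP$, so $\|\Pi B\Pi\|\leq2\|B\|\,\|Q\Pi\|$.
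\end{proof}

\section{The sum rule}\label{sec:sum}

In this section we prove Theorem \ref{thm:trace}. Let $\psi_j$ be an orthonormal basis with $D\psi_j=\lambda_j\psi_j$, and write $B_{jk}=\langle B\psi_k,\psi_j\rangle$ for the matrix of an operator $B$.

Using local coordinates and a partition of unity, write $e^0$ as a finite sum $\sum_\alpha f^\alpha dg^\alpha$ with real $f^\alpha,g^\alpha\in C^\infty(X)$. Define the self-adjoint endomorphisms
\[
G^\alpha=i[D,g^\alpha]=ic(dg^\alpha),\qquad A^\alpha=f^\alpha\gamma.
\]
They do not depend on $r$, and
\begin{equation}\label{eq:one}
\sum_\alpha G^\alpha A^\alpha=\sum_\alpha A^\alpha G^\alpha=\gamma^2=1.
\end{equation}

Let $\phi$ be a Schwartz function with $\int\phi=0$. Then $\Phi(x)=\int_{-\infty}^x\phi$ is also Schwartz. Let
\[
E(x,y)=\frac{\phi(x)+\phi(y)}2-\frac{\Phi(x)-\Phi(y)}{x-y},\qquad E(x,x)=0,
\]
be the error in the trapezoid rule for the mean of $\phi$ between $x$ and $y$.

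\begin{prop}[Sum rule]\label{prop:sum}
Let $\Lambda>0$ and $x_j=\lambda_j/\Lambda$. Then
\[
\tr\phi(D/\Lambda)=\sum_\alpha\sum_{j,k}E(x_j,x_k)\,G^\alpha_{jk}A^\alpha_{kj}.
\]
\end{prop}

\begin{proof}
Since $g^\alpha$ commutes with $A^\alpha$,
\[
0=\tr\big(\Phi(D/\Lambda)[g^\alpha,A^\alpha]\big)=\sum_{j,k}\big(\Phi(x_j)-\Phi(x_k)\big)g^\alpha_{jk}A^\alpha_{kj}.
\]
As $G^\alpha_{jk}=i\Lambda(x_j-x_k)g^\alpha_{jk}$, this says that the difference quotient in $E$ contributes zero to the sum in the statement. By \eqref{eq:one}, each of $\frac12\phi(x_j)$ and $\frac12\phi(x_k)$ contributes $\frac12\tr\phi(D/\Lambda)$. All the sums converge absolutely, by the Cauchy--Schwarz inequality and the rapid decay of $\phi$ and $\Phi$.
\end{proof}

The kernel $E$ vanishes to second order on $y=x$. For odd $\phi$ it also vanishes on $y=-x$. The next lemma quantifies these two facts.

\begin{lem}\label{lem:E}
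For $|x|\leq|y|$ we have
\begin{align}
|E(x,y)|&\leq Cw(x)\min\{1,(x-y)^2\},\label{eq:E1}\\
|E(x,y)|&\leq Cw(x)\,\frac{y^2-x^2}{1+x^2}\qquad\text{if $\phi$ is odd.}\label{eq:E2}
\end{align}
\end{lem}

\begin{proof}
If $|x-y|\leq1$, the trapezoid rule gives
\[
|E(x,y)|\leq\tfrac1{12}(x-y)^2\sup_{|t-x|\leq1}|\phi''(t)|.
\]
If $|x-y|\geq1$, each term of $E$ is $O(w(x))$. This proves \eqref{eq:E1}.

If $\phi$ is odd, write $\phi(t)=tq(t)$ with $q$ even and Schwartz. Let $\bar q$ be the mean of $q$ over $[|x|,|y|]$ with respect to $t\,dt$. Since $\Phi$ is even, $\Phi(y)-\Phi(x)=\frac12(y^2-x^2)\bar q$. Hence
\[
E(x,y)=\tfrac12x\,(q(x)-\bar q)+\tfrac12y\,(q(y)-\bar q).
\]
Both brackets have modulus at most $(|y|-|x|)\sup_{t\geq|x|}|q'(t)|$, and \eqref{eq:E2} follows.
\end{proof}

There are two matching estimates for the matrix elements.

\begin{lem}\label{lem:rows}
For each $\alpha$ and every $\Lambda>0$,
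\begin{align}
\sum_k\min\{1,(x_j-x_k)^2\}\,|G^\alpha_{kj}||A^\alpha_{kj}|&\leq C(\Lambda^{-2}+r^{-1/2})&&\text{if }|\lambda_j|\leq\delta\sqrt r,\label{eq:row1}\\
\sum_k|\lambda_k^2-\lambda_j^2|\,|G^\alpha_{kj}||A^\alpha_{kj}|&\leq C|\lambda_j|&&\text{if }|\lambda_j|>\delta\sqrt r.\label{eq:row2}
\end{align}
\end{lem}

\begin{proof}
We drop the index $\alpha$. The sum in \eqref{eq:row2} is at most $\|G\psi_j\|\,\|[D^2,A]\psi_j\|$. Since $A$ commutes with $K$, the bound follows from \eqref{eq:comm}.

For \eqref{eq:row1}, put $v=\langle dg,e^0\rangle$. We successively replace $A$ by $f$, discard the terms with $|\lambda_k|>2\delta\sqrt r$, and replace $G$ by $v$. By the Cauchy--Schwarz inequality the sum is at most
\begin{multline*}
\|G\psi_j\|\,\|(A-f)\psi_j\|+\|G\psi_j\|\,\|(1-\Pi)f\psi_j\|+\|\Pi(G-v)\psi_j\|\,\|f\psi_j\|\\
+\Lambda^{-2}\|(D-\lambda_j)v\psi_j\|\,\|(D-\lambda_j)f\psi_j\|.
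\end{multline*}
The last term is $O(\Lambda^{-2})$, because $(D-\lambda_j)f\psi_j=c(df)\psi_j$ is bounded and the same holds for $v$. The first term is $O(r^{-1/2})$ by Proposition \ref{prop:conc}, since $A-f=f(\gamma-1)Q$. So is the third, by \eqref{eq:scalar}. So is the second, since $|D-\lambda_j|\geq\delta\sqrt r$ on the range of $1-\Pi$ and hence
\[
\|(1-\Pi)f\psi_j\|\leq(\delta\sqrt r)^{-1}\|c(df)\psi_j\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The moduli of the terms in the sum rule are symmetric in $j$ and $k$. Hence
\[
|\tr\phi(D/\Lambda)|\leq2\sum_j\rho_j,\qquad
\rho_j=\sum_\alpha\sum_{k:\,|x_k|\geq|x_j|}|E(x_j,x_k)|\,|G^\alpha_{kj}||A^\alpha_{kj}|.
\]
If $|\lambda_j|\leq\delta\sqrt r$, then \eqref{eq:E1} and \eqref{eq:row1} give
\[
\rho_j\leq Cw(x_j)(\Lambda^{-2}+r^{-1/2}).
\]
In case (1) the function $\Phi$ is also supported in $[-1,1]$. So $\rho_j=0$ unless $|\lambda_j|\leq\Lambda\leq\delta\sqrt r$, and (1) follows. In case (2) it remains to consider $|\lambda_j|>\delta\sqrt r$. There \eqref{eq:E2} and \eqref{eq:row2} give
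\[
\rho_j\leq Cw(x_j)\frac{|\lambda_j|}{\Lambda^2+\lambda_j^2}\leq Cw(x_j)\,r^{-1/2}.\qedhere
\]
\end{proof}

\section{Local trace estimates}\label{sec:local}

We now treat the scales $\Lambda\geq\sqrt r$. This section does not use \eqref{eq:rank}.

\begin{lem}\label{lem:local}
Let $\phi$ be a Schwartz function with $\hat\phi$ compactly supported. There are $\eps_0>0$ and $T\in C^\infty([0,\eps_0]\times[0,1])$ such that
\[
\tr\phi(\eps D(r))=\eps^{-n}\,T(\eps,r\eps^2)\qquad\text{for }0<\eps\leq\eps_0,\quad0\leq r\leq\eps^{-2}.
\]
If $\phi$ is odd, then $T(0,\cdot)=0$.
\end{lem}

\begin{proof}
Take local coordinates $y$ and a unitary frame of $S\otimes L$ independent of $r$, and multiply sections by the square root of the volume density. Then
\[
D(r)=\sum_jc^j(y)\big(\partial_{y_j}+ira_j(y)\big)+b(y)
\]
is symmetric with respect to $dy$. Let $p$ range over a compact subset of the chart. Conjugate by $\exp(ir\sum a_j(p)y_j)$ and substitute $y=p+\eps z$ and $s=r\eps^2$. This turns $\eps D(r)$ into
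\[
\cD=\sum_jc^j(p+\eps z)\Big(\partial_{z_j}+is\,\frac{a_j(p+\eps z)-a_j(p)}{\eps}\Big)+\eps\,b(p+\eps z).
\]
The coefficients are smooth in $(z,p,\eps,s)$ up to $\eps=0$. At $\eps=0$ the operator anticommutes with the reflection $z\mapsto-z$.

The wave group of a symmetric first order operator has finite propagation speed, bounded in terms of the principal symbol alone \cite{Che}. We have $\phi(\cD)=\frac1{2\pi}\int\hat\phi(t)e^{it\cD}dt$. So the value of the kernel of $\phi(\cD)$ at $(0,0)$ depends only on the coefficients in a ball $|z|\leq R$, with $R$ independent of $p,\eps,s$. We may therefore replace $\cD$ by the operator
\[
\cD_0+\theta(\cD-\cD_0)\theta,\qquad \cD_0=\sum_jc^j(p)\partial_{z_j},
\]
on the torus $\R^n/8R\Z^n$. Here $\theta$ is an even cutoff with values in $[0,1]$, equal to one for $|z|\leq2R$ and supported in $|z|<3R$. We again call this operator $\cD$. For small $\eps_0$ it is a smooth family of self-adjoint elliptic operators on a fixed closed manifold. The kernel of $\phi(\eps D(r))$ at $(p,p)$, taken with respect to $dy$, equals $\eps^{-n}\phi(\cD)(0,0)$.

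The matrix $\phi(\cD)(0,0)$ is smooth in $(p,\eps,s)$. Indeed, by Duhamel's formula $e^{it\cD}$ is $C^l$ in these parameters as an operator $H^k\to H^{k-l-1}$ between Sobolev spaces, locally uniformly in $t$. The same then holds for $\phi_M(\cD)$, where $\phi_M(x)=(1+x^2)^M\phi(x)$, because $\hat\phi_M$ has compact support. Taking $M$ large, we see that $\phi(\cD)=(1+\cD^2)^{-M}\phi_M(\cD)$ is $C^l$ as an operator $H^{-n}\to H^n$. Now apply it to the delta function at $0$ and evaluate at $0$.

If $\eps=0$ and $\phi$ is odd, the reflection conjugates $\phi(\cD)$ to $-\phi(\cD)$ and fixes the origin. Hence $\phi(\cD)(0,0)=0$. We obtain $T$ by integrating the trace of $\phi(\cD)(0,0)$ over $p$ with a partition of unity.
\end{proof}

Fix an even Schwartz function $u\geq0$, positive on $[-1,1]$, with $\hat u$ compactly supported and $\int_0^\infty u=1$. A multiple of the square of the Fourier transform of a narrow even bump function will do. Put $\varphi(x)=xu(x)$.

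\begin{prop}\label{prop:high}
We have
\begin{equation}\label{eq:etaint}
\eta(D)=\int_0^\infty\tr\varphi(D/\Lambda)\,\frac{d\Lambda}\Lambda .
\end{equation}
For $\Lambda\geq\sqrt r$ we have
\begin{equation}\label{eq:high}
\cN(\Lambda)\leq C\Lambda^n,\qquad|\tr\varphi(D/\Lambda)|\leq Cr^{n/2}\Lambda^{-1}.
\end{equation}
\end{prop}

\begin{proof}
The bound on $\cN$ follows from Lemma \ref{lem:local} applied to $u$ with $\eps=1/\Lambda$.

Now fix any $r\geq0$ and put $F(\eps)=\tr\varphi(\eps D)$. This function decays rapidly as $\eps\to\infty$. By Lemma \ref{lem:local}, $\eps^nF(\eps)$ is smooth at $\eps=0$. For $\operatorname{Re}z>n$,
\[
\int_0^\infty\eps^{z-1}F(\eps)\,d\eps=\eta(D,z)\int_0^\infty x^zu(x)\,dx.
\]
By the Bismut--Freed theorem the right side is holomorphic for $\operatorname{Re}z>-1$. A non-zero term $\eps^{-k}$ with $0\leq k\leq n$ in the expansion of $F$ at $0$ would give the left side a pole at $z=k$. Hence $F(\eps)=O(\eps)$. The identity therefore holds at $z=0$, where it is \eqref{eq:etaint}.

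It remains to make the bound $F(\eps)=O(\eps)$ uniform in $r$. Since $\varphi$ is odd, its function $T$ has the form $T(\eps,s)=\eps T_1(\eps,s)$ with $T_1$ smooth. Taylor's formula gives
\[
T_1(\eps,s)=\sum_{k+2l<n}t_{kl}\,\eps^ks^l+O\big((\eps+\sqrt s)^n\big).
\]
We have just shown that $T_1(\eps,r\eps^2)=O(\eps^n)$ for each fixed $r\geq0$. So for each $d<n$ the polynomial $\sum_{k+2l=d}t_{kl}r^l$ vanishes identically, and all the $t_{kl}$ are zero. Thus, for large $r$ and $\eps\leq r^{-1/2}$,
\[
|\tr\varphi(\eps D)|\leq C\eps^{1-n}(\eps+\eps\sqrt r)^n\leq C\eps\,r^{n/2}.\qedhere
\]
\end{proof}

\section{Asymptotics of spectral invariants}\label{sec:asymp}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:main}]
We first show that
\begin{equation}\label{eq:weyl}
\cN(\Lambda)\leq C(r^m\Lambda+\Lambda^n)\qquad\text{for all }\Lambda\geq1.
\end{equation}
Taking $\Lambda=\max\{1,c\}$ then gives $N(-ch,ch)=O(h^{-m})$.

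Let $\chi$ be a smooth function with values in $[0,1]$, supported in $[-\frac12,\frac12]$ and equal to one on $[-\frac14,\frac14]$. Put $M_k=2^{-k}\tr\chi(2^{-k}D)$, so that
\[
\cN(2^{k-2})\leq2^kM_k\leq\cN(2^k).
\]
Define the integer $\ell$ by $2^\ell\leq\delta\sqrt r<2^{\ell+1}$. The function $\phi(x)=\chi(x)-\frac12\chi(x/2)$ is supported in $[-1,1]$ and has integral zero. So for $0\leq k\leq\ell$, part (1) of Theorem \ref{thm:trace} gives
\[
M_k-M_{k+1}=2^{-k}\tr\phi(2^{-k}D)\leq C(4^{-k}+r^{-1/2})\,M_{k+2}.
\]
By downward induction on $k$, all of $M_0,\dots,M_{\ell+2}$ are at most
\[
\max\{M_{\ell+1},M_{\ell+2}\}\prod_{k=0}^{\ell}\big(1+C(4^{-k}+r^{-1/2})\big).
\]
The product is bounded because $\ell=O(\log r)$. The maximum is $O(r^{-1/2}r^{n/2})=O(r^m)$ by \eqref{eq:high}. Hence $\cN(2^k)\leq Cr^m2^k$ for $0\leq k\leq\ell$, which proves \eqref{eq:weyl} for $\Lambda\leq2^\ell$. For larger $\Lambda$ it follows from \eqref{eq:high} and the monotonicity of $\cN$.

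We turn to the eta invariant. For $1\leq\Lambda\leq\sqrt r$, the bound \eqref{eq:weyl} gives
\begin{equation}\label{eq:wsum}
\sum_jw(\lambda_j/\Lambda)\leq C\sum_{k\geq0}2^{-k(n+1)}\cN(2^k\Lambda)\leq Cr^m\Lambda.
\end{equation}
Split the integral \eqref{eq:etaint} at $\Lambda=1$ and $\Lambda=\sqrt r$. The part over $(0,1]$ has modulus at most
\[
\sum_j\int_{|\lambda_j|}^\infty u(x)\,dx\leq C\sum_jw(\lambda_j)\leq Cr^m.
\]
On $[1,\sqrt r]$ we use part (2) of Theorem \ref{thm:trace} together with \eqref{eq:wsum}. On $[\sqrt r,\infty)$ we use \eqref{eq:high}. Altogether,
\[
|\eta_h|\leq Cr^m+Cr^m\int_1^{\sqrt r}(\Lambda^{-2}+r^{-1/2})\,d\Lambda+Cr^{n/2}\int_{\sqrt r}^\infty\frac{d\Lambda}{\Lambda^2}\leq Cr^m.\qedhere
\]
\end{proof}

\subsection{Sharpness of the estimates}

Savale showed that circle bundles of positive line bundles attain both bounds \cite[Sec.~5]{Sav14}, \cite[Sec.~8.1]{Sav17}. For completeness we check the simplest such example.

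Let $X$ be the Heisenberg nilmanifold. It is the quotient of $\R^m_x\times\R^m_y\times\R_t$ by the integer translations in $y$ and $t$ and by the maps $(x,y,t)\mapsto(x+\mathbf e_j,y,t-y_j)$. Put $a=dt+\sum x_jdy_j$ and declare the coframe $a,dx_j,dy_j$ orthonormal. This is a metric contact structure, and $e^0=\pm a$. Take the spin structure defined by this coframe, and let $L$ and $A_0$ be trivial. For a real constant $\kappa$,
\[
D(r)=c(a)(\partial_t+ir)+\sum_j\Big(c(dx_j)\partial_{x_j}+c(dy_j)(\partial_{y_j}-x_j\partial_t)\Big)+\kappa\,c(a)c(da).
\]
A constant spinor $s_0$ spanning the range of $P$ satisfies $c(dy_j)s_0=-ic(dx_j)s_0$ and $c(da)s_0=im\,s_0$. For an integer $k\geq1$, consider the theta functions
\[
f_q=e^{-2\pi ikt}\sum_{l\in q+k\Z^m}e^{2\pi il\cdot y-\pi k|x+l/k|^2},\qquad q\in\Z^m/k\Z^m.
\]
They are linearly independent functions on $X$, annihilated by each $\partial_{x_j}-i(\partial_{y_j}-x_j\partial_t)$. Hence $D(r)(f_qs_0)=\pm(r-r_k)f_qs_0$ with $r_k=2\pi k-\kappa m$. So $\dim\ker D(r_k)\geq k^m$, and the local Weyl law is sharp.

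The slopes of the eigenvalues that pass through zero at $r=r_k$ are the eigenvalues of the compression of $\partial_rD=\pm\gamma$ to $\ker D(r_k)$. By Proposition \ref{prop:conc}, for large $k$ they are all non-zero and of the same sign. The eta invariant is continuous in $r$ apart from a jump of $\pm2$ for each such crossing \cite{APS}. Its one-sided limits at $r_k$ therefore differ by at least $2k^m$. Thus $\eta_h$ is not $o(h^{-m})$, which completes the proof of Theorem \ref{thm:main}.

\end{document}
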